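\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Constrained Morse index theorems in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Marzuola expressed the Morse index of a Schr\"odinger operator with finitely many constraints as a Maslov index, and as a number of conjugate points. We show that both formulas need to be amended, and prove versions that hold for an arbitrary closed constraint space. We then ask which differential constraints of constant rank admit the classical count of conjugate points, on star-shaped domains, for every bounded potential. In two and three dimensions the answer is complete: the count is valid if and only if the symbol of the constrained Green's function has no pole of order five or more. For rotation-invariant constraints the same criterion holds in all dimensions. In particular, the Morse index theorem is true for divergence-free symmetric tensors of order at most three, and false for every higher order.
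\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a steady solution of the Navier--Stokes equations, with unit viscosity, on a bounded domain $\Omega\subset\bbR^n$. The kinetic energy of a disturbance $u$ that vanishes on $\p\Omega$ changes at the rate $-D(u,u)$, where
\begin{equation}\label{eq:D}
 D(u,v)=\int_\Omega[\nabla u\cdot\nabla v+Vu\cdot v]
\end{equation}
and $V$ is the symmetric part of $\nabla U$. The number of independent directions of energy growth is therefore the Morse index of $L=-\Delta+V$ under the constraint $\dv u=0$. Constrained indices also govern the stability of standing waves of the nonlinear Schr\"odinger equation. That problem has finitely many constraints, whereas incompressibility imposes infinitely many.

Cox and Marzuola \cite{CM} gave two formulas for the Morse index $n(\cL_c)$ of a scalar Schr\"odinger operator constrained to a closed subspace $L^2_c\subset L^2(\Omega)$. The first \cite[Theorem 1]{CM} identifies $-n(\cL_c)$ with the Maslov index of a path of Cauchy data in $H^{1/2}(\p\Omega)\oplus H^{-1/2}(\p\Omega)$. The second \cite[Theorem 3]{CM}, modeled on Smale's theorem \cite{S65}, concerns the Dirichlet problem on a smooth family of domains $\Omega_t$ growing from measure zero to $\Omega_1=\Omega$. It reads
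\begin{equation}\label{eq:Morse}
 n(\cL_c)=\sum_{0<t<1}d(t),
\end{equation}
where $d(t)$ is the nullity of the constrained problem on $\Omega_t$.

It is assumed in \cite{CM} that $(L^2_c)^\perp$ embeds continuously in $H^1(\Omega)$. By Rellich's theorem this forces $L^2_c$ to have finite codimension. The proofs also use unique continuation for the constrained equation, which can fail. We show in Section~\ref{sec:example} that a single constraint can violate both formulas. Our aim is to obtain formulas for all constraints, and then to find out when the simple identity \eqref{eq:Morse} is true.

Throughout, functions take values in $\bbR^N$, and $V$ is a bounded measurable function with values in the symmetric matrices. The constraints and boundary conditions are encoded in a closed subspace $X_c\subset H^1(\Omega)$, for instance $H^1_0\cap L^2_c$ or $H^1\cap L^2_c$. We write $\cL_c$ for the selfadjoint operator, on the $L^2$ closure of $X_c$, defined by the restriction of $D$ to $X_c$.

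We begin with the Maslov index. Set $X_c^0=X_c\cap H^1_0(\Omega)$ and $E=H^1(\Omega)/X_c^0$, and identify $E^*$ with the functionals on $H^1(\Omega)$ that vanish on $X_c^0$. With $T_\lambda u=D(u,\cdot)-\lambda\langle u,\cdot\rangle\in H^1(\Omega)^*$, define subspaces of the symplectic space $E\oplus E^*$ by
\[
 \widehat\mu(\lambda)=\{([u],T_\lambda u):u\in H^1(\Omega),\ T_\lambda u\in E^*\},\qquad
 \widehat\beta=\{([u],g):u\in X_c,\ g|_{X_c}=0\}.
\]

\begin{theorem}\label{thm:Maslov}
Let $\Omega$ be a bounded Lipschitz domain and $X_c$ any closed subspace of $H^1(\Omega)$. Then $\widehat\mu$ is a smooth path of Lagrangian subspaces, each of which forms a Fredholm pair with $\widehat\beta$, and for $\lambda_\infty<-\|V\|_\infty$ we have
\[
 n(\cL_c)=-\Mas\big(\widehat\mu|_{[\lambda_\infty,0]};\widehat\beta\big).
\]
\end{theorem}

For independent constraint functions $\phi_1,\dots,\phi_l\in L^2(\Omega)$ we have $E\cong H^{1/2}(\p\Omega)\oplus\bbR^l$. In that case $\widehat\mu(\lambda)$ records the Cauchy data of the solutions to $(L-\lambda)u=\sum a_j\phi_j$, along with their moments $\langle u,\phi_j\rangle$ and multipliers $a_j$.

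We next count conjugate points. Here $\Omega$ may be irregular or unbounded.

\begin{hyp}\label{hyp:basic}
The set $\Omega$ is open, $X_c\subset H^1(\Omega)$ is closed, and the essential spectrum of $\cL_c$ lies in $(0,\infty)$. The nonempty open sets $\Omega_t$, $0<t\le1$, increase with $t$, their intersection has measure zero, and $\Omega_1=\Omega$.
\end{hyp}

The spectral condition is automatic if $\Omega$ is bounded and either $\p\Omega$ is Lipschitz or $X_c\subset H^1_0(\Omega)$. Let $X_1=X_c$, and for $0\le t<1$ let $X_t$ consist of the $u\in X_c$ that vanish almost everywhere outside $\bigcap_{s>t}\Omega_s$. Let $d(t)$ be the nullity of $D$ on $X_t$. For the Dirichlet problem on a smooth family this agrees with the definition in \cite{CM}. The \emph{Jacobi fields} and \emph{inner Jacobi fields} at time $t>0$ are the elements of
\[
 J_t=\{u\in X_t:D(u,v)=0\text{ for all }v\in X_s,\ s<t\},\qquad I_t=J_t\cap\bigcup_{s<t}X_s .
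\]
For $Y\subset X_c$, let $n(Y)$ and $\bar n(Y)$ be the largest dimensions of subspaces of $Y$ on which $D$ is negative definite and nonpositive, respectively. The \emph{multiplicity} of $t$ is
\[
 m(t)=\bar n(J_t)-\dim I_t.
\]
We single out a continuity condition and a unique continuation condition:
\begin{itemize}
 \item[(C)] $\bigcup_{s<t}X_s$ is dense in $X_t$ for every $t\in(0,1]$;
 \item[(U)] $I_t=\{0\}$ for every $t\in(0,1]$.
\end{itemize}

\begin{theorem}\label{thm:general}
Under Hypothesis~\ref{hyp:basic} each $m(t)$ is a nonnegative integer, and
\begin{equation}\label{eq:general}
 n(\cL_c)+\dim\ker\cL_c=\sum_{0<t\le1}m(t).
\end{equation}
Moreover:
\begin{itemize}
 \item[(i)] If {\rm(C)} holds, then $n(\cL_c)=\sum_{0<t<1}[d(t)-d(t+)]$.
 \item[(ii)] If {\rm(C)} and {\rm(U)} hold, then so does \eqref{eq:Morse}. If {\rm(U)} fails, then $d>0$ on an interval, and \eqref{eq:Morse} fails.
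 \item[(iii)] If $\cL_c$ has compact resolvent, then {\rm(C)} holds if and only if \eqref{eq:Morse} holds for the potential $V-\lambda$ for all but countably many $\lambda\in\bbR$.
\end{itemize}
\end{theorem}

To verify (C) and (U) we ask the domains to move continuously.

\begin{hyp}\label{hyp:cont}
Each $\Omega_t$ is connected and equals $\bigcup_{s<t}\Omega_s$, and $\Omega_t\setminus\overline{\Omega_s}\ne\emptyset$ for $s<t$. For $0<t<1$, every $u\in H^1_0(\Omega)$ that vanishes almost everywhere outside $\bigcap_{s>t}\Omega_s$ belongs to $H^1_0(\Omega_t)$.
\end{hyp}

The last condition is satisfied if $\p\Omega_t$ is Lipschitz and $\bigcap_{s>t}\Omega_s\subset\overline{\Omega_t}$. It gives $X_t=X_c\cap H^1_0(\Omega_t)$ whenever $X_c\subset H^1_0(\Omega)$.

\begin{cor}\label{cor:finite}
Assume Hypotheses~\ref{hyp:basic} and~\ref{hyp:cont}, where $X_c\subset H^1_0(\Omega)$ is the annihilator of a finite-dimensional space $F\subset H^{-1}(\Omega)$. Then $n(\cL_c)=\sum_{0<t<1}[d(t)-d(t+)]$. If in addition, for all $s<t$, every $\phi\in F$ that vanishes on $\Omega_t\setminus\overline{\Omega_s}$ vanishes on $\Omega_t$, then \eqref{eq:Morse} holds.
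\end{cor}

Our main result concerns differential constraints. Let $n\ge2$, and let $A(\p)$ be a homogeneous system with constant real coefficients. We assume that $A$ has \emph{constant rank}, meaning that $\ker A(\xi)\subset\bbR^N$ has the same positive dimension for all real $\xi\ne0$. Extending functions by zero, we take
\begin{equation}\label{eq:XA}
 X_c=\{u\in H^1_0(\Omega):A(\p)u=0\text{ in }\bbR^n\}.
\end{equation}
Let $P(\xi)$ be the orthogonal projection onto $\ker A(\xi)$. The Green's function of the constrained Laplacian on $\bbR^n$ has the rational symbol
\begin{equation}\label{eq:Rq}
 \frac{P(\xi)}{|\xi|^2}=\frac{R(\xi)}{q(\xi)},
\end{equation}
which we write in lowest terms, with $q$ a real scalar polynomial and $R$ a matrix polynomial. The \emph{pole order} $\kappa(A)$ is the largest exponent in the factorization of $q$ into irreducibles.

\begin{hyp}\label{hyp:star}
The set $\Omega$ is bounded, $\overline{\Omega_s}\subset\Omega_t$ for $s<t$, and each $\Omega_t$ is strictly star-shaped: there is a point $x_t$ such that $x_t+\theta(\overline{\Omega_t}-x_t)\subset\Omega_t$ for $0\le\theta<1$.
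\end{hyp}

\begin{theorem}\label{thm:diff}
Let $A$ have constant rank, let $\Omega$ be bounded, and assume Hypothesis~\ref{hyp:basic} with $X_c$ given by \eqref{eq:XA}.
\begin{itemize}
 \item[(i)] Suppose $\kappa(A)\le4$, and either $n\le3$ or $q$ is a constant times a power of $|\xi|^2$. Under Hypotheses~\ref{hyp:cont} and~\ref{hyp:star}, formula \eqref{eq:Morse} holds for every bounded potential.
 \item[(ii)] If $\kappa(A)\ge5$, there is a bounded potential with $d(t)>0$ for all $t\in[\frac12,1]$. In particular, \eqref{eq:Morse} fails.
 \item[(iii)] For every $n\ge4$ there is a first-order $A$ of constant rank, with $\kappa(A)=1$, for which the conclusion of {\rm(ii)} holds.
\end{itemize}
\end{theorem}

Thus in two and three dimensions, and for rotation-invariant constraints in any dimension, \emph{the Morse index theorem holds for all bounded potentials exactly when $\kappa(A)\le4$}. For divergence-free symmetric tensors of order $l$ we will see that $\kappa(A)=l+1$, so the condition is $l\le3$.

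Neither restriction in (i) can simply be dropped. Part (iii) shows this for the dimension, and Remark~\ref{rem:tube} shows it for the shape of the domains. We do not classify the remaining constraints in dimensions $n\ge4$, although Theorems~\ref{thm:Maslov} and~\ref{thm:general} apply to them.

The usual approach to finitely many constraints compares $n(\cL_c)$ with the unconstrained index through a finite matrix; see \cite{KP,TZ}. Conjugate points under a volume constraint were counted by Frid and Thayer \cite{FT}, and by Huang \cite{Hu} for domains whose topology changes. Abstract index theorems for continuous families of subspaces go back to Hestenes \cite{He}; see also \cite{Gr,U73}, and \cite{Mi} for intervals of focal points in control theory. Parts (i) and (ii) of Theorem~\ref{thm:general} belong to that theory, and our proof of \eqref{eq:general} adapts its methods to discontinuous families. The quotient space in Theorem~\ref{thm:Maslov} is in the spirit of Booss-Bavnbek and Furutani \cite{BF}.

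Most of the work goes into Theorem~\ref{thm:diff}. Unique continuation for the Stokes system with nonsmooth coefficients was established by Fabre and Lebeau \cite{FL}. The number four reflects a principle found in the work of Protter \cite{Pr} and Goorjian \cite{Go} on scalar equations: a complex characteristic of multiplicity $\kappa$ costs $\kappa/2$ derivatives. Here the symbol \eqref{eq:Rq} gains two. The counterexamples use the idea, due to Pli\'s and Cohen, of joining exponential solutions of increasing frequency; see \cite{Pl,Ho75}. They must be built for an arbitrary prescribed constraint, using only a zeroth-order perturbation.

After the example in Section~\ref{sec:example}, we prove Theorems~\ref{thm:Maslov} and~\ref{thm:general} in Sections~\ref{sec:Maslov} and~\ref{sec:general}, and Theorem~\ref{thm:diff} in Sections~\ref{sec:diff} and~\ref{sec:fail}. Section~\ref{sec:app} treats incompressible flow, tensor fields, and the nonlinear Schr\"odinger equation on $\bbR^n$.

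\section{A one-dimensional example}\label{sec:example}

Let $N=1$, $\Omega=(-2,2)$ and $\Omega_t=(-2t,2t)$. For $|x|\le\pi/2$ put
\[
 u=\cos^3x,\qquad \phi=-u''-\tfrac95u=\tfrac{36}{5}\cos^3x-6\cos x,
\]
and extend both functions by zero. Then $\phi\in H^1(\Omega)$. Since $\int\cos^6x=\frac56\int\cos^4x$ on $[-\frac\pi2,\frac\pi2]$, we have $\langle u,\phi\rangle=0$. Take $X_c=H^1_0(\Omega)\cap\{\phi\}^\perp$, which is permitted by the hypotheses of \cite{CM}. For constant $V$, the function $u$ is an eigenfunction of $\cL_c$ with eigenvalue $V+\frac95$. By the min-max principle, the second eigenvalue of $\cL_c$ is at least $V+\pi^2/4$.

If $V=-2$, then $n(\cL_c)=1$, and the only eigenfunctions with nonpositive eigenvalue are multiples of $u$. These have zero Cauchy data at $\pm2$. The path of \cite{CM} therefore meets the Dirichlet subspace trivially for all $\lambda\le0$, and its Maslov index cannot be $-1$. The path $\widehat\mu$ does detect $u$, through its nonzero multiplier.

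If $V=-\frac95$, then $n(\cL_c)=0$, but $d(t)=1$ for all $t\ge\pi/4$. Hence \eqref{eq:Morse} fails. For $t>\pi/4$ the field $u$ is inner, so the only nonzero multiplicity is $m(\pi/4)=1$, in agreement with \eqref{eq:general}.

Finally, take $V=-2$ and $X_c=\bbR u$. Now (C) fails, and $d$ vanishes identically although $n(\cL_c)=1$. Once again $m(\pi/4)=1$.

\section{The Maslov index with multipliers}\label{sec:Maslov}

We give $E\oplus E^*$ the symplectic form $\omega((x,g),(y,h))=h(x)-g(y)$, and use the conventions of \cite{F04,CM}. The crossing form of a smooth path $\mu(\lambda)$, $a\le\lambda\le b$, is $\omega(z,z')$, where $z(\lambda)\in\mu(\lambda)$ is a smooth curve through a vector of $\mu(\lambda)\cap\beta$. If all crossing forms are negative definite, then
\begin{equation}\label{eq:Mas}
 \Mas(\mu;\beta)=-\sum_{a\le\lambda<b}\dim(\mu(\lambda)\cap\beta).
\end{equation}
We also use unique continuation for the \emph{unconstrained} equation \cite{Ar}: a solution of $Lu=\lambda u$ on a connected open set is zero if it vanishes on a nonempty open subset.

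\begin{proof}[Proof of Theorem~\ref{thm:Maslov}]
Write $T=T_\lambda$. By Rellich's theorem, $u\mapsto Tu|_Y$ is a Fredholm map $Y\to Y^*$ for every closed $Y\subset H^1(\Omega)$. If $v\in H^1_0(\Omega)$ and $Tv=0$, then the zero extension of $v$ solves $Lv=\lambda v$ on $\bbR^n$, and so $v=0$. This has two consequences. First, $u\mapsto([u],Tu)$ is injective on $H^1(\Omega)$, and hence bounded below, since $T$ is Fredholm. Second, the map
\[
 S\colon H^1(\Omega)\to(X_c^0)^*,\qquad Su=Tu|_{X_c^0},
\]
is surjective. Indeed, its range is closed, and is annihilated only by those $v\in X_c^0$ with $Tv=0$. The orthogonal projection $I-S^*(SS^*)^{-1}S$ onto $\cK(\lambda)=\ker S$ is thus smooth in $\lambda$. It follows that $\widehat\mu(\lambda)=\{([u],Tu):u\in\cK(\lambda)\}$ is a smooth family of closed subspaces.

These are isotropic because $D$ is symmetric. Suppose $([y],h)$ is $\omega$-orthogonal to $\widehat\mu(\lambda)$. Then $h-Ty$ vanishes on $\ker S$, so it equals $Tv$ for some $v\in X_c^0$. Hence $([y],h)=([y+v],T(y+v))\in\widehat\mu(\lambda)$, and $\widehat\mu(\lambda)$ is Lagrangian. So is $\widehat\beta$, being the sum of a closed subspace of $E$ and its annihilator.

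A vector $([u],Tu)$ lies in $\widehat\beta$ exactly when $u\in\ker(\cL_c-\lambda)$. By injectivity,
\[
 \dim(\widehat\mu(\lambda)\cap\widehat\beta)=\dim\ker(\cL_c-\lambda).
\]
A vector $([y],h)$ lies in $\widehat\mu(\lambda)+\widehat\beta$ exactly when $(h-Ty)|_{X_c}=Tw|_{X_c}$ for some $w\in X_c$. This amounts to finitely many continuous linear conditions, so the pair is Fredholm. Finally, for a smooth curve $u(\lambda)\in\cK(\lambda)$, the crossing form is
\[
 (Tu)'(u)-(Tu)(u')=-\|u\|_{L^2}^2.
\]
Since $\cL_c\ge-\|V\|_\infty$, the theorem follows from \eqref{eq:Mas}.
\end{proof}

\section{The Morse index theorem for arbitrary constraints}\label{sec:general}

\subsection{Preliminaries on quadratic forms}
Assume Hypothesis~\ref{hyp:basic}. The spectral projection $\Pi$ of $\cL_c$ for $(-\infty,0]$ has finite rank. If $\Theta(u,v)=C\langle\Pi u,\Pi v\rangle$ with $C$ large, then $D+\Theta$ is an inner product on $X_c$ equivalent to that of $H^1$. On a closed subspace $Y\subset X_c$, the form $D$ is therefore represented by the identity minus an operator of finite rank. In particular $\bar n(Y)=n(Y)+\dim\ker(D|_Y)<\infty$, and both indices are additive over $D$-orthogonal direct sums.

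\begin{lemma}\label{lem:forms}
Let $Y\subset Y'$ be closed subspaces of $X_c$, and let $J$ be the set of $u\in Y'$ that are $D$-orthogonal to $Y$.
\begin{itemize}
 \item[(i)] If $n(Y)=n(Y')$, then $\ker(D|_Y)\subset\ker(D|_{Y'})$.
 \item[(ii)] In general, $\bar n(Y')=n(Y)+\bar n(J)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take a negative definite subspace of $Y$ of dimension $n(Y)$. Then $D\ge0$ on its $D$-orthogonal complement in $Y'$. Any $u\in\ker(D|_Y)$ lies in this complement and has $D(u,u)=0$. By the Cauchy--Schwarz inequality $u$ is $D$-orthogonal to the complement, and hence to $Y'$.

(ii) Write $Y=W\oplus Z$, where $Z=\ker(D|_Y)$ and $D$ is invertible on the closed subspace $W$. Then $Y'=W\oplus W'$, with $W'$ the $D$-orthogonal complement of $W$, and $\bar n(Y')=n(Y)+\bar n(W')$. The space $J$ consists of the elements of $W'$ that are $D$-orthogonal to $Z$. It remains to show $\bar n(J)\ge\bar n(W')$.

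Let $G\subset W'$ be a nonpositive subspace. By the Cauchy--Schwarz inequality, $Z\cap G$ is $D$-orthogonal to $G$. Hence $G\cap J$ has codimension at most $\dim Z-\dim(Z\cap G)$ in $G$. It follows that $(G\cap J)+Z$ is a nonpositive subspace of $J$ of dimension at least $\dim G$.
\end{proof}

\subsection{The general index formula}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The function $t\mapsto\bar n(X_t)$ is nondecreasing, vanishes at $t=0$, and equals the left side of \eqref{eq:general} at $t=1$.

We first show that it is right continuous. Let $j$ be its limit from the right at $t<1$. Choose $s_i\downarrow t$ and nonpositive subspaces of $X_{s_i}$ of dimension $j$. On these subspaces $D+\Theta\le\Theta$, so they have $\Theta$-orthonormal bases that are bounded in $H^1$. Along a subsequence the basis vectors converge weakly. Their limits lie in $\bigcap_{s>t}X_s=X_t$, and are $\Theta$-orthonormal because $\Theta$ has finite rank. By weak lower semicontinuity, $D\le0$ on their span. Thus $\bar n(X_t)=j$.

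Next we compute the jump from the left. Let $X_t^-$ be the closure of $\bigcup_{s<t}X_s$. By density, $n(X_s)=n(X_t^-)$ for $s<t$ close to $t$. For such $s$, Lemma~\ref{lem:forms}(i) gives $\ker(D|_{X_s})=J_t\cap X_s$. These spaces increase with $s$, have bounded dimension, and have union $I_t$. Together with Lemma~\ref{lem:forms}(ii), this yields
\begin{equation}\label{eq:jump}
 \lim_{s\uparrow t}\bar n(X_s)=n(X_t^-)+\dim I_t,\qquad \bar n(X_t)=n(X_t^-)+\bar n(J_t).
\end{equation}
The jump is therefore $m(t)$, which proves \eqref{eq:general}.

(i) Under (C), the function $n(X_t)=\bar n(X_t)-d(t)$ is left continuous. It vanishes for small $t$, and its jump to the right of $t$ is $d(t)-d(t+)$.

(ii) Under (C) we have $J_t=\ker(D|_{X_t})$. If (U) also holds, then $m(t)=d(t)$, and \eqref{eq:Morse} follows because $d(1)=\dim\ker\cL_c$. If instead $0\ne u\in J_t\cap X_s$ for some $s<t$, then $d>0$ on $(s,t)$.

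(iii) We use a subscript $\lambda$ for the potential $V-\lambda$. If (U) fails for this potential, then by (ii) $\lambda$ is an eigenvalue of the problem on $X_t$ for some rational $t$. There are countably many such $\lambda$, which proves one implication.

Conversely, suppose $X_t^-\ne X_t$. We claim that $n_\lambda(X_t^-)<n_\lambda(X_t)$ for some $\lambda$. Otherwise the two problems have the same eigenvalues and multiplicities, and by Lemma~\ref{lem:forms}(i) the same eigenfunctions. This is impossible, since the eigenfunctions span a dense subspace of the form domain. The strict inequality persists on an interval to the left of $\lambda$, which we may take to be free of eigenvalues for $X_t$. For $\lambda$ in this interval, \eqref{eq:jump} gives $\bar n_\lambda(J_t)>0=d_\lambda(t)$. If (U) holds for $V-\lambda$, then $m_\lambda(s)\ge d_\lambda(s)$ for all $s$, strictly at $s=t$, so \eqref{eq:Morse} contradicts \eqref{eq:general}. If (U) fails, then \eqref{eq:Morse} fails by (ii).
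\end{proof}

\subsection{Finitely many constraints}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
A dense linear subspace of a Hilbert space meets every closed subspace of finite codimension in a dense set. Thus $C_c^\infty(\Omega_t)\cap X_c$ is dense in $X_t$. Each of its elements is supported in some $\Omega_s$ with $s<t$, so (C) holds.

Now let $u\in J_t\cap X_s$ with $s<t$. By (C), $D(u,\cdot)$ vanishes on $X_t$, so $Lu=\phi$ in $\Omega_t$ for some $\phi\in F$. This $\phi$ vanishes on $\Omega_t\setminus\overline{\Omega_s}$. Under the additional assumption we get $Lu=0$ in $\Omega_t$, and then $u=0$ by unique continuation. This proves (U).
\end{proof}

\section{Differential constraints}\label{sec:diff}

\subsection{The symbol}
Let $\sigma_j(\xi)$ be the nonzero eigenvalues of $A(\xi)^TA(\xi)$. Since the rank is constant, their elementary symmetric functions are polynomials in $\xi$, and
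\[
 P=\prod_j(\sigma_j-A^TA)\Big/\prod_j\sigma_j .
\]
This justifies \eqref{eq:Rq}, and shows that $q$ is homogeneous with no real zeros except the origin. Its degree, which we denote by $k$, is therefore even. The matrix $R$ is symmetric and homogeneous of degree $k-2$, and
\begin{equation}\label{eq:alg}
 AR=0,\qquad |\xi|^2R^2=qR.
\end{equation}
We write $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$.

\begin{lemma}\label{lem:inner}
Let $X_c$ be given by \eqref{eq:XA}, with $\Omega$ bounded and $\overline{\Omega_s}\subset\Omega_t$ for all $s<t$. Then every $u\in I_t$ satisfies $q\hat u=-R\,\widehat{Vu}$ on $\bbC^n$.
\end{lemma}

\begin{proof}
The support of $u$ is a compact subset of $\Omega_s$ for some $s<t$. For $w\in C_c^\infty(\Omega_s)$ we have $R(\p)w\in X_s$ by \eqref{eq:alg}. Testing against these fields gives $R(\p)Lu=0$ in $\Omega_s$, and hence in $\bbR^n$. Thus $R(|\xi|^2\hat u+\widehat{Vu})=0$. Since $P\hat u=\hat u$, the first term is $q\hat u$. Both sides of the resulting identity are entire.
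\end{proof}

\subsection{A uniqueness theorem}
The next proof uses the Malgrange--Ehrenpreis device of dividing by a polynomial on circles that avoid its roots.

\begin{prop}\label{prop:unique}
Suppose there is a unit vector $e\in\bbR^n$ such that, for every real nonzero $\xi'\perp e$, the roots of $z\mapsto q(ze+\xi')$ have multiplicity at most four. If $u,f\in L^2(\bbR^n)$ have compact support, $q\hat u=R\hat f$, and $|f|\le C|u|$, then $u=0$.
\end{prop}

\begin{proof}
Choose coordinates with $e=e_1$, and let $z_1,\dots,z_k$ be the roots of $q(\cdot,\xi')$. By compactness and homogeneity there is a $c_0>0$ such that
\[
 c_0|\xi'|\le|\im z_j|\le|z_j|\le|\xi'|/c_0,
\]
and such that each disc of radius $c_0|\xi'|$ contains at most four roots, counted with multiplicity. Put $S=|z|+|\xi'|$. For a small fixed $c_1>0$ it follows that at most four roots lie within $c_1S$ of $z$, and that $S\le C|\im z|$ if there is at least one.

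Let $0<\rho\le\eta/2$. Suppose $|\im z-\eta|\le\rho$ and $|z-z_j|\ge\rho/(8k)$ for all $j$. Then $S\ge\eta/2\ge\rho$. If no root lies within $c_1S$ of $z$, then $|R/q|\le CS^{-2}$. Otherwise $|R/q|\le CS^{-2}(S/\rho)^4$ and $S\le C\eta$. In both cases
\begin{equation}\label{eq:symbol}
 |(R/q)(z,\xi')|\le C\eta^2\rho^{-4}.
\end{equation}
For any $z_0=\xi_1+i\eta$, the radii $\tau\in[\rho/2,\rho]$ for which the circle $|z-z_0|=\tau$ stays at distance at least $\rho/(8k)$ from all the roots have measure at least $\rho/4$. Apply the mean value inequality and \eqref{eq:symbol} on these circles, and average over $\tau$. For every $a\in\bbR$ we obtain
\[
 |e^{iaz_0}\hat u(z_0,\xi')|^2\le C\eta^4\rho^{-10}\int_{|z-z_0|\le\rho}|e^{iaz}\hat f(z,\xi')|^2,
\]
where the integral is with respect to area. Integrating over $(\xi_1,\xi')$, and using Plancherel's theorem and $|f|\le C|u|$, gives
\begin{equation}\label{eq:three}
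 e^{-a\eta}\|e^{\eta x_1}u\|_{L^2}\le C_*\eta^2\rho^{-4}\max_{|y-\eta|\le\rho}e^{-ay}\|e^{yx_1}u\|_{L^2},
\end{equation}
with $C_*$ independent of $a$, $\eta$ and $\rho$.

Suppose $u\ne0$. The function $g(y)=\log\|e^{yx_1}u\|_{L^2}$ is smooth and convex, and $g'$ is bounded because $u$ has compact support. Fix $\Lambda>0$ with $\Lambda^2\ge3C_*$. For $j\ge2$ take $\eta=\Lambda j^2$, $\rho=\Lambda j$ and $a=g'(\eta)$. Then \eqref{eq:three} implies
\[
 1\le\max_{|y-\eta|\le\rho}\big[g(y)-g(\eta)-g'(\eta)(y-\eta)\big]\le\rho\,\big[g'(\eta+\rho)-g'(\eta-\rho)\big].
\]
That is, $g'(\Lambda j(j+1))-g'(\Lambda j(j-1))\ge1/(\Lambda j)$. Summing over $j$ contradicts the boundedness of $g'$.
\end{proof}

\subsection{The index theorem}

\begin{proof}[Proof of Theorem~\ref{thm:diff}(i)]
Let $u\in X_t$ and $0<\theta<1$. The field $u(x_t+(x-x_t)/\theta)$ satisfies the constraint, since $A$ is homogeneous. It has compact support in $\Omega_t$, so it belongs to some $X_s$ with $s<t$. It converges to $u$ in $H^1$ as $\theta\to1$. Hence (C) holds.

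By Lemma~\ref{lem:inner}, (U) will follow once we find a direction $e$ as in Proposition~\ref{prop:unique}. Let $p$ be the product of the distinct irreducible factors of $q$. Since $q$ divides $p^4$, it suffices that $z\mapsto p(ze+\xi')$ have simple roots for all real nonzero $\xi'\perp e$. If $n=2$, or if $p$ is a constant times $|\xi|^2$, then any $e$ will do.

If $n=3$, then $p$ defines a reduced curve in $\mathbb{CP}^2$ with no real points. A real line on which $p$ has a multiple root either contains a singular point of the curve, or is tangent to it at a smooth point. There are finitely many singular points, and each lies on just one real line, as it is not real. In the second case the line is also tangent at the distinct conjugate point. By biduality \cite[Chapter 1]{GKZ}, only finitely many lines are tangent to a reduced plane curve at two distinct smooth points. We choose $e$ off all these real lines.

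Theorem~\ref{thm:general}(ii) now gives \eqref{eq:Morse}.
\end{proof}

\begin{rem}
There is a simpler scalar analog. Let $N=1$, let $Q\ne0$ be a real homogeneous polynomial, and let $X_c\subset H^1_0(\Omega)$ consist of the functions orthogonal to all polynomial solutions of $Q(\p)\phi=0$. Under Hypotheses~\ref{hyp:basic}--\ref{hyp:star}, the same dilations give (C). Testing $u\in I_t$ against $Q(\p)w$ gives $Q(\p)Lu=0$ on $\bbR^n$. Since $u$ has compact support, $Lu=0$ and hence $u=0$. Thus \eqref{eq:Morse} holds for every bounded $V$.
\end{rem}

\begin{rem}\label{rem:tube}
In Theorem~\ref{thm:diff}(i), star-shaped domains cannot be replaced by arbitrary smooth ones. Write points of $\bbR^3$ as $(z,x_3)$ with $z=x_1+ix_2$, identify $\bbR^4$ with $\bbC^2$, and let
\[
 A(\p)u=(\p_1+i\p_2)u_1+\p_3u_2.
\]
Then $AA^T=|\xi|^2I$, so $q$ divides $|\xi|^4$. Take a smooth bounded convex domain that lies in the cylinder $|z-1|<1$ and agrees with it for $-1\le x_3\le7$. Let $\cT$ be its image under $(z,x_3)\mapsto(e^{ix_3}z,x_3)$. The complement of $\overline\cT$ in a large ball is diffeomorphic to a spherical shell. It can therefore be taken as $\Omega_{1/2}$ in a smooth family with $\overline{\Omega_s}\subset\Omega_t$ for $s<t$, which shrinks to a sphere.

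Let $v\in X_s$ with $s<\frac12$, so that $v$ vanishes near $\overline\cT$. By the constraint, $g_v(z)=\int_0^{2\pi}v_1(z,x_3)\,dx_3$ is holomorphic for $|z-1|<1$. It vanishes near $z=0$, because $\overline\cT$ contains $\{0\}\times[0,2\pi]$. Hence $g_v=0$ on that disc. On the other hand, $z^3\log z$ has a single-valued branch on $\cT$, which extends to some $w\in H^2$ supported in the large ball. The field $u=(\p_3w,-(\p_1+i\p_2)w)$ lies in $X_{1/2}$, and $g_u=2\pi iz^3$ on the disc. So (C) fails, and by Theorem~\ref{thm:general}(iii) formula \eqref{eq:Morse} fails for some constant potential.
\end{rem}

\section{Construction of inner Jacobi fields}\label{sec:fail}

We now prove parts (ii) and (iii) of Theorem~\ref{thm:diff}.

\subsection{Reduction to a differential inequality}
It suffices to find a compactly supported $w\in C^k(\bbR^n)$ such that
\begin{equation}\label{eq:ineq}
 |q(\p)w|\le C|R(\p)w|
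\end{equation}
everywhere, and $R(\p)w\not\equiv0$. Indeed, after a translation and dilation we may assume $\supp w\subset\Omega_{1/2}$. Put $u=R(\p)w$ and $f=q(\p)w$, and define
\[
 V=\frac{fu^T+uf^T}{|u|^2}-\frac{(f\cdot u)\,uu^T}{|u|^4}
\]
where $u\ne0$, and $V=0$ elsewhere. Then $V$ is bounded and symmetric, and $Vu=f$. We have $A(\p)u=0$ by \eqref{eq:alg}, and $|\xi|^2\hat u+P\hat f=0$ by \eqref{eq:Rq}. Plancherel's theorem gives $D(u,v)=0$ for all $v\in X_c$. Hence $d(t)>0$ for $t\ge\frac12$.

Let $B$ be the open unit ball. Since $R\ne0$, we can fix a polynomial $w_*$ of degree $k-2$ such that $\gamma=R(\p)w_*$ is a constant unit vector. The next lemma lets us disregard a compact part of $B$.

\begin{lemma}\label{lem:core}
Let $w_0,w_1\in C^{2k+n}(B)$ tend to zero at $\p B$, together with their derivatives of order at most $k$. Let $Z\subset B$ be a nonempty compact set on which $\gamma\cdot R(\p)w_1$ does not vanish. If $w_0+aw_1$ satisfies \eqref{eq:ineq} on $B\setminus Z$ for all small $a\in\bbR$, then \eqref{eq:ineq} has a compactly supported solution in $C^k(\bbR^n)$ with $R(\p)w\not\equiv0$.
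\end{lemma}

\begin{proof}
Put $h_j=\gamma\cdot R(\p)w_j$, and let $O$ be an open neighborhood of $Z$ on which $h_1\ne0$. By Sard's theorem there is a small $a$ such that $-a$ is a regular value of $h_0/h_1$ on $O$. Write $w=w_0+aw_1$, $u=R(\p)w$, $f=q(\p)w$ and $h=\gamma\cdot u$. Then $\nabla h\ne0$ at the zeros of $h$ in $O$. In particular $u\not\equiv0$.

Choose $\theta\in C_c^\infty(O)$ equal to $1$ on $Z$, and $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For small $\epsilon$, ellipticity bounds $q(\nabla h)$ away from zero on $\supp\theta\cap\{|h|\le2\epsilon\}$. We may therefore define
\[
 \psi=-\frac{\theta\,\chi(h/\epsilon)\,h^k}{k!\,q(\nabla h)}\,f.
\]
Since $R$ has degree $k-2$ and $|h|\le2\epsilon$ on $\supp\psi$, the Leibniz rule gives $|R(\p)\psi|\le Ch^2$, uniformly in $\epsilon$. Fix $\epsilon$ so small that $|R(\p)\psi|\le|u|/2$.

We also have $|q(\p)\psi+\theta f|\le C|h|$. This follows from the Leibniz rule where $|h|<\epsilon$, and from boundedness elsewhere. As $1-\theta$ vanishes on $Z$,
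\[
 |q(\p)(w+\psi)|\le|(1-\theta)f|+C|h|\le C'|u|\le2C'|R(\p)(w+\psi)|.
\]
The zero extension of $w+\psi$ is the required solution.
\end{proof}

\subsection{The planar case}
Let $n=2$ and $\kappa(A)\ge5$. Then $q$ has a complex linear factor of multiplicity at least five. If $\zeta\ne0$ is a zero of this factor, then $R(\zeta)\ne0$, because \eqref{eq:Rq} is in lowest terms. Since $|\xi|^2$ vanishes to order at most one at $\zeta$, \eqref{eq:alg} gives $R(\zeta)^2=0$. Choose $v\in\bbR^N$ with $b=R(\zeta)v\ne0$. By the symmetry of $R$ we have $b^Tb=0$, and so
\begin{equation}\label{eq:null}
 |\re(cb)|=|c|\,|b|/\sqrt2\qquad\text{for all }c\in\bbC.
\end{equation}
As $q$ is elliptic, $\re\zeta$ and $\im\zeta$ are independent. After a real linear change of the variable $x$ we may assume $\zeta=(1,i)$. With $z=x_1+ix_2$, the operator $q(\p)$ is then divisible by $\bar\p^5$, and $R(\p)(hv)=h^{(k-2)}b$ for holomorphic $h$.

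For $j\ge j_0$, with $j_0$ large, set
\[
 \tau_j=1-\sum_{l\ge j}l^{-6/5},\qquad S_j=\{\tau_j\le|z|^2\le\tau_{j+1}\}.
\]
Let $H_j=c_jz^{-j^2}$, where the constants $c_j>0$ are chosen so that $|H_j|=|H_{j+1}|$ on $|z|^2=\tau_j$. Let $h_j$ be the multiple of $z^{k-2-j^2}$ with $h_j^{(k-2)}=H_j$. On $S_j$ we have
\begin{equation}\label{eq:Hj}
 |H_{j+1}/H_j|=1+O(j^{-1/5}),\qquad |\p^\alpha h_j|+|\p^\alpha h_{j+1}|\le C_\alpha j^{2(|\alpha|+2-k)}|H_j|.
\end{equation}
Let $\theta\colon[0,1]\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$, with $\theta(y)=y$ on $[\frac14,\frac34]$. On $S_j$ define
\[
 y_j=j^{6/5}(|z|^2-\tau_j),\qquad \Phi=(1-\theta(y_j))h_j+\theta(y_j)h_{j+1},\qquad w_0=(\re\Phi)v.
\]
The pieces join smoothly, and we extend $w_0$ smoothly over $Z=\{|z|^2\le\tau_{j_0}\}$.

A derivative falling on $\theta(y_j)$ costs a factor $O(j^{6/5})$. Hence, on $S_j$,
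\[
 R(\p)w_0=\re\big\{[(1-\theta(y_j))H_j+\theta(y_j)H_{j+1}]\,b\big\}+O(j^{-4/5}|H_j|).
\]
In $q(\p)\Phi$ the five derivatives $\bar\p$ must all fall on $\theta(y_j)$, so
\[
 |q(\p)w_0|\le Cj^{6}\,j^{2(k-5)}\,j^{2(2-k)}|H_j|=C|H_j|.
\]
Where $\frac14<y_j<\frac34$, the function $\theta(y_j)$ is affine in $z\bar z$. There $\bar\p^2\Phi=0$, and so $q(\p)w_0=0$. On the rest of $S_j$ we have $|1-2\theta(y_j)|\ge\frac12$, so \eqref{eq:null} and \eqref{eq:Hj} give $|R(\p)w_0|\ge c|H_j|$. Thus $w_0$ satisfies \eqref{eq:ineq} on $B\setminus Z$. Furthermore,
\[
 \frac{\max_{S_{j+1}}|H_{j+1}|}{\max_{S_j}|H_j|}=(\tau_j/\tau_{j+1})^{(j+1)^2/2}\le\exp(-j^{4/5}/2),
\]
so $w_0$ and all its derivatives tend to zero at $\p B$.

Finally let $w_1=\chi w_*$, where the cutoff $\chi$ equals $1$ near $Z$ and is supported in $\{y_{j_0}<\frac14\}$. Since $|R(\p)w_0|$ is bounded below on $\supp\chi\setminus Z$, Lemma~\ref{lem:core} applies. This proves Theorem~\ref{thm:diff}(ii) for $n=2$.

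\subsection{Relocating the error}
In higher dimensions we will not locate the zeros of $R(\p)w$. Instead we move $q(\p)w$ into small balls on which $R(\p)w$ is known to be large. The basic step is a Runge-type approximation. Set $K=k+n+1$, and let $B_2$ be the ball of radius $2$ about the origin.

\begin{lemma}\label{lem:local}
Given $\delta,\sigma\in(0,1)$, there is a constant $C$ with the following property. Let $g\in C^K(\bbR^n)$ be supported in $\overline B$, with $\|g\|_{C^K}\le1$, and let $G\subset B_2$ be a ball of radius $\sigma$. Then there exist $\psi\in C_c^{K+k-1}(B_2)$, $g'\in C_c^\infty(G)$ and $g''\in C_c^\infty(B_2)$ with
\[
 g+q(\p)\psi=g'+g'',\qquad\|\psi\|_{C^{K+k-1}}\le C,\qquad\|g''\|_{C^K}\le\delta.
\]
\end{lemma}

\begin{proof}
Every such $G$ contains one of finitely many fixed balls, so we may regard $G$ as fixed. The elliptic operator $q(\p)$ has a fundamental solution $\Gamma$ that is smooth away from the origin, and whose derivatives of order less than $k$ are locally integrable \cite[Theorem 7.1.20]{Ho}. Choose $\chi\in C_c^\infty(B_2)$ equal to $1$ for $|x|\le\frac32$. As $g$ varies, the functions $\psi_1=-\chi\,(\Gamma*g)$ are bounded in $C^{K+k-1}$. The functions $g+q(\p)\psi_1$ are smooth, supported in $\supp\nabla\chi$, and bounded in $C^{K+1}$. They therefore form a precompact subset of $\mathcal X$, the closure of $C_c^\infty(B_2)$ in $C^K$.

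The subspace $q(\p)C_c^\infty(B_2)+C_c^\infty(G)$ is dense in $\mathcal X$. Indeed, a functional that annihilates it is a distribution solution of $q(\p)h=0$ in $B_2$ vanishing on $G$. Such a solution is real analytic \cite[Theorem 8.6.1]{Ho}, and hence zero. Our precompact set thus has a finite $\delta$-net of elements $q(\p)\psi_2+g'$ of this subspace. We take $\psi=\psi_1-\psi_2$ for the appropriate element of the net.
\end{proof}

To use this on all of $B$, define
\[
 s(x)=1-|x|,\qquad\varphi=\tfrac14s^{-4},\qquad r=s^5/100,\qquad\ell=s^3/100.
\]
Both $r$ and $\ell$ are $\frac1{20}$-Lipschitz. Take a maximal disjoint family of balls $B(y_i,r_i/5)$, where $r_i=r(y_i)$. Then the balls $B(y_i,r_i/2)$ form a locally finite cover of $B$. By comparing volumes, each $B(y_i,2r_i)$ meets at most $M=M(n)$ of the others. The same construction applies to $\ell$, and we use the same $M$ for both.

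On $B(y_i,2r_i)$ we have $r\asymp r_i$, and the oscillation of $\varphi$ is at most $1$. Call a positive function $W$ a \emph{weight} if $|\log W(x)-\log W(y)|\le|\varphi(x)-\varphi(y)|$ for all $x,y\in B$, and set
\[
 \|g\|_W=\max_{|\alpha|\le K}\sup_B\ r^{|\alpha|}|\p^\alpha g|/W.
\]

\begin{lemma}\label{lem:global}
Let $\cI$ contain all but finitely many of the indices $i$, and put $Z=\bigcup_{i\notin\cI}\overline{B(y_i,r_i)}$. For $i\in\cI$ let $G_i\subset B(y_i,2r_i)$ be a ball of radius $\sigma r_i$. If $W$ is a weight and $g\in C^K(B)$ has $\|g\|_W<\infty$, then there is a $\psi\in C^{K+k-1}(B)$ such that $g+q(\p)\psi$ vanishes outside $Z\cup\bigcup_{i\in\cI}G_i$, and
\begin{equation}\label{eq:psi}
 |\p^\alpha\psi|\le C\|g\|_W\,r^{k-|\alpha|}W\qquad\text{for }|\alpha|\le K+k-1.
\end{equation}
The constant depends on $\sigma$, but not on $W$, $\cI$ or the positions of the $G_i$.
\end{lemma}

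\begin{proof}
Let $\{\theta_i\}$ be a partition of unity with $\supp\theta_i\subset B(y_i,r_i)$ and $|\p^\alpha\theta_i|\le C_\alpha r_i^{-|\alpha|}$. For $i\in\cI$ apply Lemma~\ref{lem:local} to $\theta_ig$, normalized and written in the variable $(x-y_i)/r_i$. Summing over $i$, we obtain
\[
 g+q(\p)\psi^{(0)}=g'+g^{(1)},
\]
where $g'$ vanishes outside $Z\cup\bigcup G_i$ and includes the terms $\theta_ig$ with $i\notin\cI$. By bounded overlap, $\psi^{(0)}$ satisfies \eqref{eq:psi}, and $\|g^{(1)}\|_W\le C_1\delta\|g\|_W$ with $C_1$ independent of $\delta$. Fix $\delta$ so that $C_1\delta\le\frac12$. Now repeat the step with $g^{(1)}$ in place of $g$, and so on. The corrections decrease geometrically in the norm of \eqref{eq:psi}, and their sum is the desired $\psi$.
\end{proof}

\subsection{Wave packets}

\begin{prop}\label{prop:packets}
Suppose there is a $c>0$ such that, for every unit vector $\nu\in\bbR^n$, one can find $\xi_0,\dots,\xi_M\in\bbR^n$ with the following properties:
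\begin{itemize}
 \item[(a)] the $2M+2$ vectors $\pm\xi_j$ have length at most $1/c$ and mutual distances at least $c$;
 \item[(b)] at each point $-\nu+i\xi_j$, the polynomial $q$ vanishes to order at least five, and $|R|\ge c$.
\end{itemize}
Then \eqref{eq:ineq} has a compactly supported solution with $R(\p)w\not\equiv0$.
\end{prop}

\begin{proof}
\emph{An approximate solution.} Let $W=e^{-\varphi}$. From the covering associated with $\ell$, keep the centers $x_j$ with $|x_j|\ge\frac12$. Write $\ell_j=\ell(x_j)$, $\nu_j=x_j/|x_j|$ and $\eta_j=s(x_j)^{-5}$, so that $\nabla\varphi(x_j)=\eta_j\nu_j$. Let $\chi_j\in C_c^\infty(B(x_j,2\ell_j))$ equal $1$ on $B(x_j,\ell_j)$, with $|\p^\alpha\chi_j|\le C_\alpha\ell_j^{-|\alpha|}$.

We choose $\zeta_j$ successively from among the $M+1$ points that (b) provides for $\nu_j$. We require $|\im\zeta_j\pm\im\zeta_l|\ge c/2$ whenever $l<j$ and the supports of $\chi_j$ and $\chi_l$ meet. This is possible because there are at most $M$ such $l$, and by (a) each excludes at most one candidate. Pick unit vectors $v_j\in\bbR^N$ with $|R(\zeta_j)v_j|$ bounded below, and set
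\[
 E_j(x)=W(x_j)\,e^{\eta_j\zeta_j\cdot(x-x_j)},\qquad w_0=\sum_j\eta_j^{2-k}\chi_j(\re E_j)\,v_j.
\]
On $\supp\chi_j$ the Hessian of $\varphi$ is $O(s^{-6})=O(\ell_j^{-2})$, so $|E_j|\asymp W$ there. Also $\eta_j\asymp1/r$ and $\eta_j\ell_j\asymp s^{-2}$. It follows that
\begin{equation}\label{eq:w0}
 |\p^\alpha w_0|\le C_\alpha r^{k-2-|\alpha|}W,\qquad R(\p)w_0=\sum_j\chi_j\re\big(E_jR(\zeta_j)v_j\big)+O(s^2W).
\end{equation}
By (b) and the Leibniz rule,
\[
 \eta_j^{2-k}q(\p)(\chi_jE_j)=E_j\sum_{|\alpha|\ge5}\frac{\eta_j^{2-|\alpha|}}{\alpha!}\,(\p^\alpha q)(\zeta_j)\,\p^\alpha\chi_j.
\]
Each term of the sum is $O(s^{2|\alpha|-10})=O(1)$, and each further derivative costs a factor $O(1/r)$. Therefore
\begin{equation}\label{eq:qw0}
 \|q(\p)w_0\|_W<\infty.
\end{equation}

\emph{A lower bound.} Let $y$ be close to $\p B$, and let $x=y+r(y)z$ with $z\in\overline B$. By \eqref{eq:w0},
\[
 \frac{R(\p)w_0(x)}{W(y)}=\sum_j\re\big(b_je^{\zeta_j\cdot z/100}\big)+O(s(y)^2),\qquad b_j=\frac{\chi_j(y)E_j(y)}{W(y)}R(\zeta_j)v_j.
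\]
At most $M+1$ of the $b_j$ are nonzero, and the largest is bounded below, because $\chi_j(y)=1$ for some $j$. The corresponding exponents $\zeta_j$ and $\bar\zeta_j$ are bounded and uniformly separated. Distinct exponentials are linearly independent, so by compactness the maximum modulus of the sum over $z\in\overline B$ has a uniform positive lower bound.

Since $|\nabla R(\p)w_0|\le CW/r$, there are constants $c_2>0$ and $\sigma\in(0,1)$ with the following property. Whenever $s(y_i)$ is small enough, $B(y_i,2r_i)$ contains a ball $G_i$ of radius $\sigma r_i$ such that
\begin{equation}\label{eq:good}
 |R(\p)w_0|\ge2c_2W\quad\text{on }G_i.
\end{equation}

\emph{The correction.} Let $\cI=\{i:s(y_i)\le s_0\}$, and let $\psi_0$ be given by Lemma~\ref{lem:global} for $g=q(\p)w_0$. By \eqref{eq:psi} and \eqref{eq:qw0}, $|R(\p)\psi_0|\le Cr^2W$, with $C$ independent of $s_0$. Fix $s_0$ so small that $Z\ne\emptyset$, and that for $i\in\cI$ we have both \eqref{eq:good} and $|R(\p)\psi_0|\le c_2W$ on $G_i$. Put $\tilde w_0=w_0+\psi_0$. Then $q(\p)\tilde w_0$ is $O(W)$ and vanishes outside $Z\cup\bigcup G_i$, while $|R(\p)\tilde w_0|\ge c_2W$ on $\bigcup G_i$.

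It remains to supply the second function in Lemma~\ref{lem:core}. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $T$ put $w_1=\chi(\varphi-T)w_*$, and use the weight $W_T=e^{-|\varphi-T|}$. The function $q(\p)w_1$ is supported where $T\le\varphi\le T+1$. There $r\asymp T^{-5/4}$, so $\|q(\p)w_1\|_{W_T}\le CT^{5k/4}$. Apply Lemma~\ref{lem:global} to this function, with the same $\cI$ and $G_i$, to obtain $\psi_1$, and put $\tilde w_1=w_1+\psi_1$. On $Z$ we have
\[
 |R(\p)\tilde w_1-\gamma|\le CT^{5k/4}e^{\varphi-T},
\]
and we fix $T$ so large that this is less than $1$.

Since $W_T\le e^TW$, both $R(\p)\tilde w_1$ and $q(\p)\tilde w_1$ are $O(W)$, and the latter vanishes outside $Z\cup\bigcup G_i$. Consequently $\tilde w_0+a\tilde w_1$ satisfies \eqref{eq:ineq} on $B\setminus Z$ for all small $a$. Both functions are of class $C^{K+k-1}=C^{2k+n}$. By \eqref{eq:psi} and \eqref{eq:w0}, they tend to zero at $\p B$ together with their derivatives of order at most $k$. Lemma~\ref{lem:core} completes the proof.
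\end{proof}

\subsection{Higher dimensions}
By compactness of the sphere, the hypothesis of Proposition~\ref{prop:packets} can be checked locally. It is enough to find, for $\nu$ near each unit vector $\nu_0$, vectors $\xi_0(\nu),\dots,\xi_M(\nu)$, continuous at $\nu_0$, such that $q$ vanishes to order at least five at $-\nu+i\xi_j(\nu)$, the vectors $\pm\xi_j(\nu_0)$ are distinct, and $R(-\nu_0+i\xi_j(\nu_0))\ne0$.

\begin{proof}[Proof of Theorem~\ref{thm:diff}(ii) for $n\ge3$]
Let $p$ be a real irreducible polynomial with $p^5\mid q$. Some entry $R_{ab}$ of $R$ is prime to $p$. Fix $\nu_0$, and note that $p(\nu_0)\ne0$. The resultant in $z$ of $p(z\nu_0+\xi')$ and $R_{ab}(z\nu_0+\xi')$ is a nonzero polynomial in $\xi'\in\nu_0^\perp$. Since $n\ge3$, it is nonzero at $M+1$ pairwise nonparallel real vectors $\xi_j'$.

For $\nu$ near $\nu_0$, choose a root $z_j(\nu)$ of $p(z\nu+\xi_j')$ that is continuous at $\nu_0$. It is not real, because $p$ is elliptic. Define the real vector $\xi_j(\nu)$ by
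\[
 -\nu+i\xi_j(\nu)=\frac{i}{\im z_j(\nu)}\big(z_j(\nu)\nu+\xi_j'\big).
\]
By homogeneity $p$ vanishes at this point, so $q$ vanishes there to order at least five. When $\nu=\nu_0$, the entry $R_{ab}$ does not vanish there, and the projection of $\xi_j(\nu_0)$ onto $\nu_0^\perp$ is a nonzero multiple of $\xi_j'$. The vectors $\pm\xi_j(\nu_0)$ are thus distinct, and Proposition~\ref{prop:packets} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}(iii)]
Fix $\nu_0$ and a unit vector $e_2\perp\nu_0$. Complete $e_1=\nu_0$ and $e_2$ to an orthonormal basis, and in these coordinates let $b(\zeta)=\zeta_1\zeta_3+\zeta_2\zeta_4$. Consider the equations
\begin{equation}\label{eq:pencil}
 \zeta^T\zeta=0,\qquad b(\zeta)=0,\qquad\text{where }\zeta=-\nu+i\xi.
\end{equation}
They hold at $(\nu,\xi)=(e_1,e_2)$. Their differential in $\xi$ at that point is
\[
 h\longmapsto\big(2i(-h_1+ih_2),\ i(-h_3+ih_4)\big),
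\]
which maps $\bbR^n$ onto $\bbC^2$. Hence \eqref{eq:pencil} has a continuous solution $\xi(\nu)$ near $\nu_0$, with $\xi(\nu_0)=e_2$. Do this for $M+1$ pairwise nonparallel choices of $e_2$, and then cover the sphere by finitely many of the resulting neighborhoods. This produces finitely many forms $b$.

Let $p_1,\dots,p_l$ be the distinct forms $|\xi|^2+\tau b(\xi)$ that arise with $\tau\in\{\frac14,\frac12,\frac34,1\}$. They are positive definite, and hence irreducible over $\bbR$. They have the same trace as $|\xi|^2$, so no two of $|\xi|^2,p_1,\dots,p_l$ are proportional. Write $p_a(\xi)=|Q_a\xi|^2$ with $Q_a$ invertible. For $u\in(\bbR^n)^{\otimes l}$, let $A(\xi)u$ be the list of the contractions of $u$ with $Q_a\xi$ in the $a$th slot, $1\le a\le l$. Then $\ker A(\xi)=\bigotimes_a(Q_a\xi)^\perp$ has constant dimension, and \eqref{eq:Rq} holds with
\[
 q=|\xi|^2\prod_ap_a,\qquad R=\bigotimes_a\big(p_aI-Q_a\xi\,(Q_a\xi)^T\big).
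\]
A matrix of rank one is not a multiple of the identity, so $R$ has no zeros in $\bbC^n\setminus\{0\}$. The fraction is therefore in lowest terms, and $\kappa(A)=1$. At each of the solutions of \eqref{eq:pencil} found above, at least five factors of $q$ vanish. Proposition~\ref{prop:packets} applies once more.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Divergence-free fields}
Let $A(\p)$ be the divergence on symmetric tensors of order $l\ge1$. Then $\ker A(\xi)$ consists of the symmetric tensors over $\xi^\perp$, and
\[
 q=|\xi|^{2l+2},\qquad R=(|\xi|^2I-\xi\xi^T)^{\otimes l},
\]
with $R$ restricted to symmetric tensors. If $\zeta\ne0$ and $\zeta^T\zeta=0$, then $R(\zeta)v^{\otimes l}=(-\zeta^Tv)^l\zeta^{\otimes l}$ is nonzero for some $v$. So the fraction is in lowest terms, and $\kappa(A)=l+1$. Theorem~\ref{thm:diff} gives the following.

\begin{cor}
Let $n\ge2$ and assume Hypotheses~\ref{hyp:basic}--\ref{hyp:star}. For divergence-free symmetric tensors of order $l$, formula \eqref{eq:Morse} holds for all bounded potentials if and only if $l\le3$.
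\end{cor}

When $l=1$, the star-shaped domains may be replaced by arbitrary bounded Lipschitz domains. The shape was used only to prove (C), and on such domains the smooth, compactly supported, divergence-free fields are dense among the divergence-free fields of $H^1_0$ \cite[Chapter I, Theorem 1.6]{Te}. For the steady flow of the introduction, with $\nabla U$ bounded, the number of directions of energy growth therefore equals the number of $t\in(0,1)$, counted with multiplicity, for which
\[
 -\Delta u+Vu+\nabla p=0,\quad\dv u=0\quad\text{in }\Omega_t,\qquad u|_{\p\Omega_t}=0
\]
has a solution with $u\ne0$.

\subsection{The nonlinear Schr\"odinger equation}
Let $f\in C^1[0,\infty)$ with $f(0)=0$, and let $\omega<0$. Suppose $\phi\in H^1(\bbR^n)\cap L^\infty(\bbR^n)$ is a nonzero real solution of $\Delta\phi+f(\phi^2)\phi+\omega\phi=0$ that tends to zero at infinity. It need not be a ground state. The operator
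\[
 L_+=-\Delta-f(\phi^2)-2f'(\phi^2)\phi^2-\omega
\]
has essential spectrum $[-\omega,\infty)$. By the min-max principle, restricting its form to $X_c=H^1(\bbR^n)\cap\{\phi\}^\perp$ does not lower the bottom of the essential spectrum. The half-spaces $\{x_1<\tau\}$, reparametrized so that $\tau=\infty$ corresponds to $t=1$, satisfy Hypotheses~\ref{hyp:basic} and~\ref{hyp:cont}. By unique continuation $\phi$ vanishes on no open set. Corollary~\ref{cor:finite} thus gives
\[
 n(\cL_c)=\sum_{\tau\in\bbR}\dim\big\{u\in H^1_0(\{x_1<\tau\}):\langle u,\phi\rangle=0,\ L_+u\in\bbR\phi\text{ on }\{x_1<\tau\}\big\}.
\]
For $n=1$ this is the identity that was used formally in \cite[Section 5]{CM} to recover the Vakhitov--Kolokolov criterion.

\end{document}
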